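# Multicut on Eulerian digraphs is fixed-parameter tractable in the size of the cutset

Claude

*Autonomous unpublished manuscript*

## Abstract

Galby, Sharma and van der Steenhoven proved that Directed Multicut on Eulerian digraphs is fixed-parameter tractable in the cutset size $k$ plus the number of requests. They left open the complexity of this problem, and of Symmetric Directed Multicut, in $k$ alone. We solve both problems deterministically in time $2^{O(k^2\log k)}$ times a polynomial, even with arc weights. We also reduce their running time for Directed Edge Odd Cycle Transversal from $2^{2^{O(k^2)}}$ to $2^{O(k^2\log k)}$. Finally, we improve their treewidth-reduction bound from $|T|^2 2^{O(k^2)}$ to $|T|2^{O(k)}$, which is optimal up to the constant in the exponent.

## 1. Introduction

Graphs and digraphs may have parallel edges but no loops. A digraph is *Eulerian* if every vertex has equal in-degree and out-degree. A *directed request* $(s,t)$ is satisfied if there is no path from $s$ to $t$. A *symmetric request* $\{s,t\}$ is satisfied if $s$ and $t$ lie in different strong components. In both cases $s\ne t$.

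Directed Multicut and Symmetric Directed Multicut ask for at most $k$ arcs whose deletion satisfies all given requests of the respective type. Weights are nonnegative integers, and $O^*$ hides a polynomial in the input size.

### Previous results

Undirected Multicut is fixed-parameter tractable (FPT) in $k$ [3, 14]. The best known time is $O^*(k^{O(k)})$ for the unweighted problem [4], and the weighted problem is FPT by flow-augmentation [12].

On general digraphs, Directed Multicut is W[1]-hard in $k$ [14], even with four requests [16], or with two requests and weights [9]. Symmetric Directed Multicut is FPT in $k$ plus the number of requests and has an FPT 2-approximation in $k$ [6], but it is W[1]-hard in $k$ [15].

For Eulerian digraphs, Galby, Sharma and van der Steenhoven [7] proved that:

- Directed Multicut is FPT in $k$ **plus the number of requests**;
- Directed Edge Odd Cycle Transversal is solvable in time $O^*(2^{2^{O(k^2)}})$.

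Both results rest on their edge version of the treewidth reduction theorem of [13], which gives width $|T|^2 2^{O(k^2)}$ for a terminal set $T$. They name two remaining challenges: the complexity of Directed Multicut and of Symmetric Directed Multicut on Eulerian digraphs in $k$ alone. Blažej et al. [1] showed that the odd cycle problem is also FPT on digraphs whose cuts have bounded additive imbalance.

### New results

Our main theorem settles both open problems.

**Theorem 1.** Given an arc-weighted Eulerian digraph, any number of directed and symmetric requests, and an integer $k$, consider the sets of at most $k$ arcs whose deletion satisfies all requests. A deterministic algorithm finds such a set of minimum weight, or reports that none exists, in time $O^*(2^{O(k^2\log k)})$.

The same method gives two further improvements.

**Theorem 2.** A minimum-weight solution among those of size at most $k$ can be found deterministically

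- (a) in time $O^*(2^{O(k^2\log k)})$ for Directed Edge Odd Cycle Transversal on Eulerian digraphs;
- (b) in time $O^*(2^{O(k\log k)})$ for undirected Edge Multicut.

We also determine the correct bound for treewidth reduction. The graph $\operatorname{torso}(G,W)$ has vertex set $W$, and two vertices are adjacent if $G$ has a path between them with no internal vertex in $W$.

**Theorem 3.** Let $G$ be a graph, $T\subseteq V(G)$ and $k\ge1$. Let $I$ be the set of edges that lie in a minimal $s$–$t$ cut of size at most $k$ for some $s,t\in T$. Let $W$ consist of $T$ and the ends of the edges of $I$. Then
$$\operatorname{tw}(\operatorname{torso}(G,W))\le |T|\,2^{O(k)}.$$
For all $k\ge 1$ and $|T|\ge2$, there are examples in which the torso of every superset of $W$ has treewidth at least $(|T|-1)2^{k-1}-1$.

Theorem 3 improves the width in [7]. It makes no claim about the time needed to compute $W$.

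### Method and credits

Iterative compression [17, 14] lets us describe a solution by $O(k)$ overlapping connected sets. Each has a small undirected boundary, and the requests become conflicts between pairs of vertices. Sections 3 and 4 cover all relevant tuples of such sets by a few products of lattices of small cuts. Each lattice is generated by a few chains. Section 5 optimises over these chains, charging an arc only once even when several cuts share it.

The layers in Section 3 adapt the blocks and bundles of undirected flow-augmentation [10]. Section 4 is inspired by the treatment of pair constraints in [11]. Section 5 uses the merging technique of Guillemot and Marx [8] and dynamic programming in the style of twin-width algorithms [2]. Hatzel et al. [9] earlier combined flow-augmentation with twin-width for three requests. We use none of these results as a black box.

## 2. Lattices of small cuts

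In Sections 2–5, $G=(V,E)$ is a **connected** undirected graph with $n\ge2$ vertices, $K\ge1$ is an integer, and $\Lambda=K+\log_2 n$. Since $\Lambda^j\le j!\,e^\Lambda$, we have
$$\Lambda^{O(K)}=O^*(2^{O(K\log K)}).$$

Let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. We identify components with their vertex sets. If $X$ is nonempty and connected and $Q$ is a component of $G-X$, then $\delta(Q)\subseteq\delta(X)$, and both $X\cup Q$ and $V\setminus Q$ are connected.

The *order* of a family of vertex sets is the maximum of $d(Y)$ over its members. The family *respects* $Q$ if each member contains $Q$ or is disjoint from $Q$. A *chain* is a nonempty family totally ordered by inclusion. A *lattice* is a nonempty family closed under union and intersection.

We store a lattice as the list of all constraints $v\in Y$, $v\notin Y$ and $v\in Y\Rightarrow u\in Y$ that hold for every member $Y$. This list determines the lattice. In polynomial time we can impose further such constraints, take complements, and form products of lattices on disjoint sets. We can also form a union of lattices that is itself a lattice, by intersecting the lists. These operations suffice below.

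For $v$ in the largest member of a lattice, let ${\downarrow}v$ be the least member containing $v$. Write $u\preceq v$ if $u\in{\downarrow}v$. This is a preorder, and we call its equivalence classes *classes*. A *strand* is a set of pairwise comparable vertices.

**Lemma 4.** Let $\mathcal L$ be a lattice of order at most $c$. In polynomial time, we can partition its largest member into at most $2c+1$ strands. We can also find $2c+1$ chains contained in $\mathcal L$ such that every member of $\mathcal L$ is a union of one set from each chain.

*Proof.* Let $v_1,\dots,v_m$ be pairwise incomparable, with classes $U_1,\dots,U_m$. Delete each $U_i$ from $\bigcup_i{\downarrow}v_i$ independently with probability $1/2$. The result is closed downwards, so it is empty or belongs to $\mathcal L$.

Each edge of $\bigcup_i\delta(U_i)$ is cut with probability $1/2$. There are at least $m-1$ such edges because $G$ is connected. Hence $(m-1)/2\le c$, and Dilworth's theorem gives the strands.

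For each strand, form the chain consisting of the least member of $\mathcal L$ and the sets ${\downarrow}v$ for $v$ in the strand. Repeat chains if there are fewer than $2c+1$. ∎

**Lemma 5.** Let $a\in\{0,\dots,n\}$, $B\subseteq\{0,\dots,n\}\setminus\{a\}$ and $g\ge1$. There is a modulus $\pi\ge g$, polynomially bounded in $g+|B|+\log n$, such that no $b\in B$ is congruent to $a$ modulo $\pi$.

*Proof.* The product $\prod_{b\in B}|a-b|$ has at most $|B|\log_2n$ prime divisors. So one of the first $g+\lceil|B|\log_2 n\rceil+1$ primes works. ∎

## 3. Covering one component

**Lemma 6.** There is a polynomial-time algorithm that takes $G$, $K$, a set $U\subseteq V$, a vertex $z$, an integer $1\le\mu\le K$ and a bit string $\sigma$. It returns a lattice $\mathcal M(U,z,\mu,\sigma)$ of subsets of $U$, of order at most $\mu$, with the following property.

Let $X\not\subseteq U$ be connected with $d(X)\le K$. Let $Q$ be a component of $G-X$ with $z\in Q\subseteq U$ and $d(Q)=\mu$. Then, for some $\sigma$ of length $O(\mu\log\Lambda)$, the lattice contains $Q$ and respects every other component of $G-X$.

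We first describe the algorithm, treating $\sigma$ as advice, and then show that suitable advice exists. All arbitrary choices follow fixed deterministic rules. A vertex is coloured *black* if it is guessed to be in $Q$, and *white* if it is guessed to be outside $Q$.

### 3.1 The algorithm

**Tasks.** A *task* is a connected set $R\subseteq U\setminus\{z\}$ together with a colouring of its neighbourhood $N_G(R)$ that uses both colours. Its graph $H$ consists of $G[R]$, a white vertex $s$ and a black vertex $t$. Each edge of $\delta_G(R)$ is redirected to $s$ or $t$ according to the colour of its outer end. Thus $H$ is connected. The *cost* of $M\subseteq R$ is $d_H(M\cup\{t\})$. Let $\lambda\ge1$ be the minimum cost.

A partial colouring of $R$ *splits* the task as follows. First, any component of the uncoloured vertices whose neighbours all have one colour receives that colour. The remaining uncoloured components $R_1,\dots,R_g$ are tasks, called the *children*.

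Let $M_0$ be the black part of $R$, and let $\mu_0$ be the number of black–white edges of $H$. For all $M_\ell\subseteq R_\ell$,
$$\operatorname{cost}(M_0\cup M_1\cup\dots\cup M_g)=\mu_0+\sum_{\ell=1}^g\operatorname{cost}_\ell(M_\ell).\tag{1}$$
If $\lambda_\ell$ is the minimum cost in child $\ell$, then
$$\varepsilon:=\mu_0+\sum_{\ell=1}^g\lambda_\ell-\lambda\ge0.$$
Moreover, $\varepsilon\ge1$ if no minimum cut agrees with the colouring.

**Layers.** Compute an inclusion-maximal chain $A_1\subsetneq\dots\subsetneq A_N$ of source sides of minimum $s$–$t$ cuts of $H$. Fix $\lambda$ edge-disjoint $s$–$t$ paths, called *flow paths*. Each crosses every $\delta(A_i)$ exactly once, and together they use all its edges.

Put $h_1=1$. Let $h_{a+1}$ be the least $j>h_a$ such that
$$A_j\setminus A_{h_a}\text{ is connected}\quad\text{and}\quad\delta(A_j)\cap\delta(A_{h_a})=\emptyset.$$
Stop at $h_q$ when there is no such $j$. Partition $R$ into *layers*
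$$L_0=A_1\setminus\{s\},\qquad L_a=A_{h_{a+1}}\setminus A_{h_a}\ \ (1\le a<q),\qquad L_q=R\setminus A_{h_q}.$$
We regard $s$ as preceding all layers and $t$ as following them. The layers with $1\le a<q$ are *middle* layers. Each middle layer is connected, and no edge joins a vertex before it to a vertex after it.

The *probes* are the indices $h_1,h_2-1,h_2,\dots,h_q-1,h_q,N$. By the greedy choice, consecutive probes $i<j$ satisfy
$$j=i+1,\quad\text{or}\quad\delta(A_i)\cap\delta(A_j)\ne\emptyset,\quad\text{or}\quad A_j\setminus A_i\text{ is disconnected}.\tag{2}$$

For $0\le a\le q$, *window* $a$ consists of those layers $L_a,\dots,L_{a+K+1}$ that exist. Its probes are those in $[h_a,h_{a+K+2}]$, where $h_0=1$ and $h_b=N$ for $b>q$. A window has $O(K)$ probes.

**Moves.** A *move* in a window colours all layers before the window white and all layers after it black. It also does one of the following, using probes of that window.

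- **(M1)** Choose a probe $i$ and an edge of $\delta(A_i)$. Colour a specified end black and the other white.
- **(M2)** Choose a probe $i$ and a nonempty proper subset $F\subset\delta(A_i)$. Colour both ends of every edge of $F$ black. Colour both ends of every other edge of $\delta(A_i)$ white.
- **(M3)** Choose consecutive probes $i<j$. Colour $A_i$ and all ends of $\delta(A_i)$ white. Colour the complement of $A_j$ and all ends of $\delta(A_j)$ black. We also allow $j=1$ with no $i$, and $i=N$ with no $j$.

A move is described relative to its window. Probes are numbered within the window and edges within their cut. The set $F$ is given by $\lambda$, $|F|$ and its rank among the $\binom{\lambda}{|F|}$ possibilities.

**Recursion.** The advice for a task is a rooted ordered tree. Each node stores a budget, a modulus $\pi\ge K+2$, a residue $\rho$ and a move description.

For every $a\equiv\rho\pmod\pi$, perform the root's move in window $a$, split the task, and process child $\ell$ with the $\ell$-th subtree. Discard $a$ in any of these cases:

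- the move is undefined or assigns contradictory colours;
- the number of children differs from the number of subtrees;
- $\mu_0$ and the children's budgets do not sum to the root's budget;
- a recursive call fails.

Otherwise, let $\mathcal M_a$ consist of all sets $M_0\cup M_1\cup\dots\cup M_g$ with $M_\ell$ in the lattice returned for child $\ell$. Return $\bigcup_a\mathcal M_a$, or fail if no index remains.

Each $\mathcal M_a$ is a lattice. The windows used are disjoint, so for $a<a'$ every member of $\mathcal M_{a'}$ is contained in every member of $\mathcal M_a$. Hence the union is a lattice. By (1), its members have cost at most the budget. The tasks processed with any one advice node have disjoint sets $R$, so the total time is polynomial.

To compute $\mathcal M(U,z,\mu,\sigma)$, colour $z$ black and $V\setminus U$ white, and split $G$ in the same way. The string $\sigma$ supplies one tree per child. Check that $\mu_0$ and the budgets sum to $\mu$, and combine the results as above. If $z\notin U$ or anything fails, return $\{\emptyset\}$. The output always has order at most $\mu$.

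### 3.2 Existence of the advice

Fix $X$ and $Q$ as in the lemma. A colouring is *correct* if its black vertices lie in $Q$ and its white vertices do not. Splitting preserves correctness, because $Q$ and $V\setminus Q$ are connected and neither is contained in $U\setminus\{z\}$.

Consider a correctly coloured task, and now write $\mu$ for the cost of $Q\cap R$. We prove by induction on $|R|$ that there is an advice tree with budget $\mu$ such that:

1. the returned lattice contains $Q\cap R$;
2. it respects every component $Q'\ne Q$ of $G-X$;
3. the tree has at most $3\mu-\lambda-1$ nodes;
4. the product of $\binom\lambda{|F|}$ over its (M2) nodes is at most $\mu!$.

Every move colours a vertex of $R$, so the children are smaller. Write $\mu_\ell$ for the cost of $Q\cap R_\ell$ in child $\ell$.

**The window.** Put $Q_H=(Q\cap R)\cup\{t\}$ and $X_H=(X\cap R)\cup\{s\}$. The sets $Q$, $X$ and $V\setminus Q$ are connected, and each has a vertex outside $R$. Hence $Q_H$, $X_H$ and $V(H)\setminus Q_H$ are connected in $H$.

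Call a layer *clean* if it is a middle layer and contains no edge of $\delta_G(X)$. At most $K$ middle layers are not clean. A clean layer lies in $X$ or in one component of $G-X$.

That component cannot be some $Q'\ne Q$. Otherwise $X_H$ would lie entirely before the layer. Following a flow path from the layer to $t$ would then join $Q'$ to $Q$ in $G-X$. Thus every clean layer lies in $X$ or in $Q$.

If a clean layer lies in $X$, then $Q_H$ lies entirely after it. If it lies in $Q$, then the complement of $Q_H$ lies entirely before it. Let $a$ index the last clean layer in $X$, with $a=0$ if there is none. Let $b$ index the first clean layer in $Q$, with $b=q$ if there is none. Then $a<b\le a+K+1$. So it is correct to colour the layers before window $a$ white and those after it black.

By Lemma 5, choose $\pi=\Lambda^{O(1)}$ with $\pi\ge K+2$, and $\rho\equiv a \pmod \pi$, so that every other window used consists of clean layers only. At most $(K+2)^2$ indices have to be avoided.

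**The move.** Call a probe $i$ *black* if all ends of $\delta(A_i)$ lie in $Q_H$, and *white* if none does. If some probe of window $a$ is neither, there is a correct move of type (M1) or (M2).

Suppose every probe of the window is black or white. Its first probe is white or equals $1$, and its last probe is black or equals $N$. So among its probes, either $1$ is black, or $N$ is white, or a white probe is immediately followed by a black one. The corresponding move (M3) is correct, since $Q_H$ and its complement are connected.

Use this correct move and the inductive advice for its children. Property 1 follows.

**Property 2.** Members of $\mathcal M_a$ respect $Q'$ by induction, since $M_0\subseteq Q$. Consider another window $a'$ that is used, and let $B$ be the union of the layers after it. The window is clean and hence disjoint from $Q'$. Every neighbour of $B$ in $G$ lies in that window or in $Q$. So the connected set $Q'$ is contained in $B$ or disjoint from it. Each member of $\mathcal M_{a'}$ consists of $B$ and a subset of the window, so it respects $Q'$.

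**Property 3.** We claim that
$$2\mu_0+\varepsilon+g\ge2.\tag{3}$$
This is clear if $\mu_0\ge1$, as happens for (M1). Suppose $\mu_0=0$. Then every path from a white vertex to a black vertex meets a child. In particular $g\ge1$.

For (M2), the flow path through an edge of $F$ contains a white-to-black path inside $A_i$. The flow path through an edge of $\delta(A_i)\setminus F$ contains one outside $A_i$. No child is incident with $\delta(A_i)$, so $g\ge2$.

For (M3), a source side agreeing with the colouring strictly contains $A_i$ and is strictly contained in $A_j$, whenever these indices are present. If $j=i+1$ or one index is absent, maximality of the chain gives $\varepsilon\ge1$.

In the remaining case, $\delta(A_i)$ and $\delta(A_j)$ are disjoint because their ends have different colours. By (2), $A_j\setminus A_i$ is disconnected. Each of its components is incident with one of the two cuts. It therefore contains the whole segment of some flow path between them, and this segment runs from white to black. All children lie in $A_j\setminus A_i$, so $g\ge2$. This proves (3).

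By (1) and (3), the number of nodes is at most
$$1+\sum_{\ell=1}^g(3\mu_\ell-\lambda_\ell-1)=3\mu-\lambda+1-(2\mu_0+\varepsilon+g)\le3\mu-\lambda-1.$$

**Property 4.** At an (M2) node, let $\mu'$ and $\mu''$ count the edges of $\delta_H(Q_H)$ inside and outside $A_i$. Then $\mu'+\mu''=\mu$. The flow paths show that $|F|\le\mu'$ and $\lambda-|F|\le\mu''$. Each child lies on one side of the cut, together with its incident edges. Hence
$$\binom\lambda{|F|}\le\frac{\mu!}{\mu'!\,\mu''!}\le\frac{\mu!}{\prod_{\ell=1}^g\mu_\ell!}.$$
At other nodes, use $\prod_{\ell=1}^g\mu_\ell!\le\mu!$. Property 4 follows by induction.

Finally, apply this to the children of the initial split. The trees have $O(d(Q))$ nodes in total. Apart from the rank of $F$, each node needs $O(\log\Lambda)$ bits. By Property 4, the ranks need at most $\log_2(d(Q)!)+O(d(Q))$ bits in total. This proves Lemma 6. ∎

## 4. Covering connected sets subject to conflicts

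Fix roots $r_1,\dots,r_p\in V$, where $p\le K$. A *conflict* is a pair $\{(i,u),(j,v)\}$ of elements of $[p]\times V$, possibly equal. A tuple $(X_1,\dots,X_p)$ *violates* it if $u\in X_i$ and $v\in X_j$.

Given a set of conflicts, a tuple is *feasible* if it violates none and each $X_i$ is connected and contains $r_i$. A feasible tuple is *saturated* if adding any component of any $G-X_i$ to $X_i$ violates a conflict.

**Theorem 7.** In time $O^*(\Lambda^{O(K)})$ we can list $\Lambda^{O(K)}$ tuples of lattices $(\mathcal L_1,\dots,\mathcal L_p)$, each accompanied by integers $\kappa_1,\dots,\kappa_p$, such that:

- $\mathcal L_i$ has order at most $\kappa_i$, all its members contain $r_i$, and $\sum_i\kappa_i\le K$;
- every saturated tuple with $\sum_i d(X_i)\le K$ lies in some listed product $\mathcal L_1\times\dots\times\mathcal L_p$.

*Proof.* Start with $\mathcal L_i=\{V\}$ and $\kappa_i=0$ for all $i$. Repeatedly apply the following branching step, and list every state reached.

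**The step.** Compute the strands of each lattice by Lemma 4. Choose a strand $\Sigma$ of some $\mathcal L_i$ and a strand $\Sigma'$ of some $\mathcal L_j$, possibly the same one. Consider the pairs $(u,v)\in\Sigma\times\Sigma'$ for which $\{(i,u),(j,v)\}$ is a conflict. Keep those minimal in the product preorder, with one representative among equivalent pairs. They can be listed as $(u_1,v_1),\dots,(u_q,v_q)$ with
$$u_1\prec\dots\prec u_q,\qquad v_1\succ\dots\succ v_q.$$
Choose whether to exchange the roles of the two sides, reversing the list.

Next choose $1\le\mu\le K-\sum_h\kappa_h$, a string $\sigma$ of length $O(\mu\log\Lambda)$, and a nonempty residue class $J\subseteq[q]$ with modulus $\Lambda^{O(1)}$. Let $U_a$ be the class of $u_a$ in $\mathcal L_i$. For $a\in J$, put
$$\mathcal M_a=\mathcal M(U_a\setminus\{r_i\},u_a,\mu,\sigma),$$
$$\mathcal N_a=\{Y\in\mathcal L_i:\ u_a\in Y,\text{ and }u_b\notin Y\text{ for all }b\in J\text{ with }b>a\}.$$
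Each $\mathcal N_a$ is a lattice containing ${\downarrow}u_a$. Increase $\kappa_i$ by $\mu$, and replace $\mathcal L_i$ by
$$\mathcal L_i'=\{Y\setminus M:\ a\in J,\ Y\in\mathcal N_a,\ M\in\mathcal M_a\}.$$

The order bound is preserved because $d(Y\setminus M)\le d(Y)+d(M)$. To see that $\mathcal L_i'$ is a lattice, take members $Y\setminus M$ and $Y'\setminus M'$ with indices $a\le b$. Then $Y\cap Y'\in\mathcal N_a$ and $Y\cup Y'\in\mathcal N_b$.

- If $a=b$, then $M,M'\subseteq Y\cap Y'$. The intersection is $(Y\cap Y')\setminus(M\cup M')$, and the union is $(Y\cup Y')\setminus(M\cap M')$.
- If $a<b$, then $M\subseteq Y'\setminus M'$ and $M'\cap Y=\emptyset$. The intersection is $(Y\cap Y')\setminus M$, and the union is $(Y\cup Y')\setminus M'$.

A step with parameter $\mu$ has $\Lambda^{O(\mu)}$ choices, and the parameters along a branch sum to at most $K$. This gives the bounds on time and list size.

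**Coverage.** Fix a saturated tuple with $\sum_i d(X_i)\le K$. The graphs $G-X_i$ have at most $K$ components in total. Initially call all of them *pending*. Let $\widehat X_i$ be the union of $X_i$ and the pending components of $G-X_i$. We follow a branch on which, for every $i$,

> $\widehat X_i\in\mathcal L_i$, $\ \kappa_i=d(\widehat X_i)$, and $\mathcal L_i$ respects every pending component of $G-X_i$.

This holds initially. If nothing is pending, we are done.

Otherwise, saturation implies that $(\widehat X_1,\dots,\widehat X_p)$ violates a conflict. Choose the strands containing its two vertices. Some listed pair lies below that conflict and is also violated.

Since the original tuple is feasible, every violated pair has a vertex in a pending component of the corresponding graph. Each pending component lies in one class, so it accounts for at most one $u_a$ and at most one $v_a$. Thus at most $2K$ listed pairs are violated.

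Pick a violated index $a$. After exchanging sides if necessary, $u_a$ lies in a pending component $Q$ of $G-X_i$. By Lemma 5, choose $J\ni a$ so that for every other $b\in J$:

- pair $b$ is not violated;
- $U_b$ contains no pending component of $G-X_i$.

For $b\in J$ with $b>a$, we have $v_b\prec v_a$, so $v_b\in\widehat X_j$. Hence $u_b\notin\widehat X_i$. This shows that $\widehat X_i\in\mathcal N_a$.

Now $Q\subseteq U_a\setminus\{r_i\}$ and $r_i\in X_i$. Take $\mu=d(Q)$ and the string $\sigma$ that Lemma 6 gives for $X_i$ and $Q$. Then
$$\widehat X_i\setminus Q\in\mathcal L_i',\qquad d(\widehat X_i\setminus Q)=d(\widehat X_i)+\mu\le d(X_i).$$
In particular, this choice of $\mu$ is allowed. Every other pending component of $G-X_i$ is respected by $\mathcal L_i$ and $\mathcal M_a$, and is disjoint from $U_b$ for $b\in J\setminus\{a\}$. So $\mathcal L_i'$ respects it.

The invariant therefore holds with $Q$ no longer pending. Repeating the argument finishes the proof. ∎

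For symmetric requests, we also need to cover a cut that touches an unknown member of a known chain.

**Lemma 8.** Given a chain $\mathcal C$ of order at most $K$, a vertex $r$, and $1\le\mu\le K$, we can list $\Lambda^{O(\mu)}$ systems of chains $\mathcal D_0,\dots,\mathcal D_{2\mu+1}$ of order at most $2K$, in polynomial time per system, with the following property.

Suppose $Q$ and $V\setminus Q$ are connected, $r\notin Q$, $d(Q)=\mu$, and $Q$ contains an end of an edge of $\delta(Y)$ for some $Y\in\mathcal C$. Then some system has members $Z_g\in\mathcal D_g$ with
$$Q=(Z_1\cup\dots\cup Z_{2\mu+1})\setminus Z_0.$$

*Proof.* Write $\mathcal C$ as $Y_1\subsetneq\dots\subsetneq Y_N$. Put $Y_0=\emptyset$ and $Y_i=V$ for $i>N$. Choose a power of two $h\le N$, an integer $1\le\gamma\le2K$, and a string $\sigma$ of length $O(\mu\log\Lambda)$.

For every odd multiple $i\le N$ of $h$, let $z_i$ be the $\gamma$-th end of the edges of $\delta(Y_i)$. Put
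$$\mathcal M_i=\mathcal M\big(Y_{i+h}\setminus(Y_{i-h}\cup\{r\}),\,z_i,\mu,\sigma\big),$$
or $\mathcal M_i=\{\emptyset\}$ if $z_i$ does not exist. Let $\mathcal M_{i,1},\dots,\mathcal M_{i,2\mu+1}$ be its chains from Lemma 4. With $i$ ranging over these odd multiples, define
$$\mathcal D_0=\{Y_{i-h}\}_i,\qquad\mathcal D_g=\bigcup_i\{Y_{i-h}\cup M:\ M\in\mathcal M_{i,g}\}.$$
These are chains, since $Y_{i-h}\cup M\subseteq Y_{i+h}$. Their order is at most $K+\mu$.

Say that $i$ *touches* $Q$ if an edge of $\delta(Y_i)$ has an end in $Q$. Choose a touching index $i$ divisible by the largest possible power of two $h$. Let $e\in\delta(Y_i)$ have an end $z\in Q$.

Neither $i-h$ nor $i+h$ touches $Q$. So each of $Y_{i-h}$ and $Y_{i+h}$ contains $Q$ or is disjoint from it. If $Q\subseteq Y_{i-h}$, then $e\in\delta(Y_{i-h})$. If $Q\cap Y_{i+h}=\emptyset$, then $e\in\delta(Y_{i+h})$. Both are impossible, so $Q\subseteq Y_{i+h}\setminus Y_{i-h}$.

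Choose $\gamma$ with $z_i=z$. Lemma 6, applied with $X=V\setminus Q$, gives $\sigma$ with $Q\in\mathcal M_i$. Lemma 4 now gives the representation, with $Z_0=Y_{i-h}$. ∎

## 5. Optimising over chains of small cuts

**Theorem 9.** Suppose we are given:

- chains $\mathcal C_1,\dots,\mathcal C_m$ of order at most $c$, where $c\ge1$;
- a 2-CNF formula in the statements "$v\in Y_j$";
- edge weights and an integer $k$;
- for each edge $e=uv$, a polynomial-time rule that decides from the $2m$ bits $[u\in Y_j],[v\in Y_j]$ whether $e$ is *selected*.

Consider the choices $Y_j\in\mathcal C_j$ that satisfy the formula and select at most $k$ edges. In time $O^*((2cm)^{O(m)})$ we can find one that minimises the selected weight, or report that none exists.

*Proof.* Write $\mathcal C_j$ as $Y_j^0\subsetneq\dots\subsetneq Y_j^{n_j}$. Introduce a *row* of Boolean *atoms* $(j,1),\dots,(j,n_j)$, where $(j,a)$ means $Y_j\supseteq Y_j^a$. Choices from the chains correspond to *monotone* assignments, in which the true atoms of each row form a prefix. Each statement $v\in Y_j$ is a constant or a single atom.

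Substitute the constants into the formula. Group the two-literal clauses by the row and sign of each literal, giving at most $4m^2$ groups. Literals with the same row and sign are linearly ordered by implication. In each group, remove duplicates and every clause implied, literal by literal, by another. The remaining clauses of a group can be listed so that their positions in both rows move monotonically.

Call the edges and the remaining clauses *factors*. The *scope* of a clause is its set of atoms. The scope of an edge consists of the atoms representing the memberships of its ends.

**Sparsity.** A *division* partitions each row into intervals, called *parts*. Two distinct parts are *adjacent* if some scope meets both. We claim that a division with $N\ge1$ parts has at most $11cm^2N$ adjacent pairs.

By monotonicity, each group of clauses contributes at most $2N$ pairs. So the clauses contribute at most $8m^2N$.

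For each part, with last atom $(j,a)$, delete $\delta(Y_j^a)$ from $G$. This deletes at most $cN$ edges and leaves at most $cN+1$ components. Two vertices in one component cannot have their row-$j$ atoms in different parts. Thus the scopes of the edges of one component together meet at most $m$ parts. The scope of a deleted edge meets at most $2m$ parts. So the edges contribute at most
$$(cN+1)\binom m2+cN\binom{2m}2\le3cm^2N$$
pairs. This proves the claim.

**Merging.** Put $\Delta=88cm^2$. If some row has at least two parts, then some two consecutive parts have degree sum at most $\Delta$. This is immediate if $N<2m$. Otherwise there are at least $N/2$ consecutive pairs, and their degree sums total at most $44cm^2N$.

Start from singletons and repeatedly merge such a pair. A merge does not increase the degree of any other part. We obtain divisions $\mathcal P_0,\mathcal P_1,\dots$ in which every non-singleton part has degree at most $\Delta$. After at most $mn$ merges, each nonempty row is one part.

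**Dynamic programming.** A *subproblem* is a triple $(\tau,\mathcal I,\varphi)$. Here $\mathcal I$ is a set of parts of $\mathcal P_\tau$, at most one per row, and $\varphi$ assigns all atoms outside these parts. We require that $\varphi$ is monotone and constant on each part. In the row of a part $I\in\mathcal I$, it must be true before $I$ and false after $I$.

The subproblem concerns only the factors whose scopes meet $\bigcup\mathcal I$. Its *value* records, for each $0\le h\le k$, the minimum selected weight over monotone extensions of $\varphi$ that satisfy these clauses and select exactly $h$ of these edges. The value depends on $\varphi$ only through the parts adjacent to $\mathcal I$. The case $\mathcal I=\emptyset$ is trivial.

We use three reductions. Whenever a factor ceases to meet an unassigned atom, we evaluate it directly.

1. If $\mathcal I$ contains a singleton part, try both values of its atom.
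2. If $\mathcal I$ is disconnected under adjacency, no scope meets two of its components. Solve each component separately, setting the other components' atoms to false. Combine the values by min-plus convolution.
3. Otherwise call the subproblem *basic*. Then $\tau\ge1$. Let $I=I'\cup I''$ be the part created at step $\tau$, with $I'$ before $I''$. If $I\notin\mathcal I$, pass directly to $\tau-1$. If $I\in\mathcal I$, every monotone extension makes all of $I'$ true or all of $I''$ false. Take the entrywise minimum over these two cases, each of which gives a subproblem at $\tau-1$.

Reductions 1 and 2 turn any subproblem into at most $m2^m$ basic ones. We memoise basic subproblems by $\tau$, $\mathcal I$ and the values of the adjacent parts.

Fix $\tau$. A basic set $\mathcal I$ is connected and has at most $m$ parts, each of degree at most $\Delta$. It is traversed by a walk of length at most $2m$, so there are at most $mn(\Delta+1)^{2m}$ such sets. Each has at most $m\Delta$ adjacent parts, which admit at most $(m\Delta+1)^m$ monotone assignments. This gives the stated running time.

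The answer comes from the subproblem containing all parts of the last division, together with the factors of empty scope. An optimal choice is recovered by tracing back. ∎

## 6. The algorithms

We assume $k\ge1$. Write $\delta^+(X)$ and $\delta^-(X)$ for the arcs leaving and entering $X$. In an Eulerian digraph these sets have equal size.

Let $G$ be the underlying undirected multigraph of the input digraph $D$. We may assume that $G$ is connected. Indeed, discard requests between different components, and join the components in a tree pattern by pairs of opposite arcs. This creates no new simple path between vertices of an old component, and no new odd cycle. For undirected inputs, use single edges instead.

### Proof of Theorem 1

**Compression.** A *bad walk* is a walk from $s$ to $t$ for a directed request, or a closed walk through $s$ and $t$ for a symmetric request.

Add the requests one at a time, stopping if an intermediate instance has no solution. Let $W$ consist of the tails of the previous solution and one terminal of the new request. Then $|W|\le k+1$, and $W$ meets every bad walk. It suffices to solve the problem given such a set $W$.

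**Certificates.** A *certificate* consists of sets $A_w,B_w,C_w,P_w$ containing $w$, for each $w\in W$, such that:

- **(C1)** no directed request $(s,t)$ has $s\in B_w$ and $t\in A_w$;
- **(C2)** no symmetric request has both terminals in $C_w$.

Put
$$F(C,P)=\delta^+(P)\cup\{\text{arcs from }P\setminus C\text{ to }C\}.$$
The certificate *selects* the arcs in
$$\bigcup_{w\in W}\big(\delta^+(A_w)\cup\delta^-(B_w)\cup F(C_w,P_w)\big).\tag{4}$$

Deleting these arcs satisfies all requests. A surviving walk from $s$ to $t$ through $w$ has $s\in B_w$ and $t\in A_w$. A surviving closed walk through $w$ stays in $P_w$ and cannot enter $C_w$ from outside, so it stays in $C_w$. Thus (C1) and (C2) exclude every bad walk.

**A structured optimal certificate.** Let $S$ be an optimal solution. In $D-S$, let $A_w=P_w$ be the set reachable from $w$, let $B_w$ be the set that reaches $w$, and let $C_w$ be the strong component of $w$. These sets are connected in $G$, satisfy $C_w\subseteq P_w$, and form a certificate that selects a subset of $S$.

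As long as (C1) and (C2) permit, enlarge some $A_w$, $B_w$ or $C_w$ by a component $Q$ of its complement in $G$. When adding $Q$ to $C_w$, also add it to $P_w$. All sets remain connected.

No new arc is selected. This is clear for $A_w$ and $B_w$. For a component $Q$ of $G-C$, all neighbours of $Q$ lie in $C\subseteq P$. So an arc leaving $P\cup Q$ already left $P$. Likewise, an arc from $P\setminus(C\cup Q)$ to $C\cup Q$ has its head in $C$. Hence $F(C\cup Q,P\cup Q)\subseteq F(C,P)$.

When this process stops, the tuple $(A_w,B_w,C_w)_{w\in W}$ is saturated for the conflicts expressing (C1) and (C2). Finally, add to $P_w$ every component of $G-P_w$ that has no neighbour in $C_w$. Again no new arc is selected.

Since $D$ is Eulerian, $d(A_w),d(B_w),d(P_w)\le2k$. Also
$$|\delta^-(C_w)|\le|\delta^-(P_w)|+|\{\text{arcs from }P_w\setminus C_w\text{ to }C_w\}|=|F(C_w,P_w)|\le k,$$
so $d(C_w)\le2k$.

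**Finding the certificate.** Apply Theorem 7 with $p=3|W|$ and $K=6k(k+1)$, and try every listed tuple. For the right tuple, Lemma 4 expresses each of $A_w,B_w,C_w$ as a union of chain members. This uses at most $2K+p$ chains in total. Every member of these chains contains its root.

Consider a component $Q$ of $G-P_w$. Its complement is connected and contains $w$. It is disjoint from $C_w$ and has an edge to $C_w$. That edge lies in $\delta(Y)$ for one of the chain members $Y$ whose union is $C_w$. So Lemma 8 applies to $Q$ with $r=w$.

Guess the number of these components. For each, guess $w$, the chain it touches, $\mu=d(Q)$, and a system from Lemma 8. The values $\mu$ sum to $\sum_w d(P_w)\le K$. Hence there are $\Lambda^{O(K)}$ guesses, each giving $m=O(K)$ chains of order at most $2K$.

For an arbitrary choice of members from these chains, define $A_w,B_w,C_w$ as the corresponding unions. Define each $Q$ by the formula of Lemma 8, and put
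$$P_w=\{w\}\cup\Big(V\setminus\bigcup_{Q\text{ assigned to }w}Q\Big).$$
Because $A_w,B_w,C_w$ are unions, (C1) and (C2) expand into clauses of the form $u\notin Y_j\lor v\notin Y_l$. Whether a given arc belongs to (4) depends only on the memberships of its two ends. Thus Theorem 9 applies.

Every choice satisfying the clauses is a certificate, so every output is a solution. For the right guess, some choice selects a subset of $S$. The best output is therefore optimal. The total time is
$$O^*(\Lambda^{O(K)}K^{O(K)})=O^*(2^{O(k^2\log k)}).\qquad∎$$

**Remark.** The Eulerian property was used only to bound the four boundaries. Suppose instead that $|\delta^-(X)|\le\beta|\delta^+(X)|+\alpha$ for all $X$, with given $\alpha\ge0$ and $\beta\ge1$. Applying this to sets and their complements bounds each boundary by $O(\beta(\beta k+\alpha))$. So both weighted multicut problems are FPT in $k+\alpha+\beta$. The case $\beta=1$ is the class studied in [1].

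### Proof of Theorem 2(a)

A digraph has an odd directed cycle exactly when it has an odd closed walk. If $G$ is bipartite, there is nothing to do.

It suffices to solve the following relaxation for $|W|\le k+1$: optimally destroy all odd closed walks that meet $W$. To see this, order the vertices $v_1,\dots,v_n$ and put $S_0=\emptyset$. Let $W_i$ consist of $v_i$ and the tails of $S_{i-1}$, and let $S_i$ solve the relaxation for $W_i$. If a relaxation is infeasible, so is the instance. By induction, every odd closed walk through one of $v_1,\dots,v_i$ meets $W_i$ and hence uses an arc of $S_i$. Thus $S_n$ is an optimal solution.

For the relaxation, form the double cover. It has vertices $v^0,v^1$ for each $v$, and arcs $(u^0,v^1),(u^1,v^0)$ for each arc $(u,v)$. It is Eulerian, and it is connected because $G$ is connected and not bipartite.

We seek sets $A_w$ with $w^0\in A_w$ and $w^1\notin A_w$, for $w\in W$. We delete each original arc that has a lift leaving some $A_w$. This destroys all odd closed walks through $W$, since such a walk lifts to a walk from $w^0$ to $w^1$.

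Conversely, delete both lifts of an optimal solution and let $A_w$ be the set reachable from $w^0$. Then $d(A_w)\le4k$. Saturating these sets only shrinks their outgoing cuts. Theorem 7 with $K=4k(k+1)$, followed by Lemma 4, represents them using $O(K)$ chains.

Add the mirror image of each chain under $v^0\leftrightarrow v^1$. Use 2-clauses to force mirrored choices. Apply Theorem 9, selecting only arcs of the form $(u^0,v^1)$, and selecting such an arc when it leaves some $A_w$ or its mirror image. Each deleted original arc is counted once. The time is $O^*(2^{O(k^2\log k)})$. ∎

### Proof of Theorem 2(b)

As in Theorem 1, we may assume that a set $W$ of at most $k+1$ vertices meets every request path. Let $S$ be optimal. Guess $W'\subseteq W$ containing one vertex from each component of $G-S$ that meets $W$. These components $X_w$, for $w\in W'$, satisfy $\sum_w d(X_w)\le2k$.

Use conflicts saying that no $X_w$ contains both terminals of a request. Saturating the tuple only shrinks its cuts. Apply Theorem 7 with $K=2k$, then Lemma 4 and Theorem 9. Select an edge if it lies in some $\delta(X_w)$ or has an end in $W\setminus\bigcup_wX_w$.

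Every conflict-free choice selects a multicut, and the saturated tuple selects a subset of $S$. The time is $O^*(2^{O(k\log k)})$. ∎

## 7. Optimal treewidth reduction

We use the standard bound on important cuts [5, Chapter 8] in the following form.

> For distinct vertices $s,z$ of a multigraph and an integer $\ell$, there are at most $4^\ell$ sets $X'$ with $s\in X'$, $z\notin X'$ and $d(X')\le\ell$, such that every connected set with these three properties is contained in one of them.

The counting argument below is a variant of Marx's anti-isolation argument (see [16]).

### Proof of Theorem 3

Treating components separately, assume that $G$ is connected. Let $H$ be obtained by contracting all edges outside $I$. Every edge of $H$ lies in a cut of size at most $k$ whose two sides are connected and each contain the image of a terminal. Put $b=4k\cdot4^{4k}|T|$.

**Claim.** Let $F\subseteq E(H)$ with $|F|>b$, and designate one end of each edge of $F$. Then some cut of size at most $k$ has more than $k$ designated ends on each side, counted with multiplicity.

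Suppose not. For each $e\in F$ there is then a connected set $X_e$ such that $e\in\delta(X_e)$, $d(X_e)\le k$, and $X_e$ contains a terminal and at most $k$ designated ends.

Place a token on both ends of every edge of $F$. The set $X_e$ holds at most $3k$ tokens: at most $2k$ from edges designated inside it, and at most $k$ from other edges of its cut. Add a vertex $z$ with one edge to the location of each token. Now $d(X_e)\le4k$.

By the bound on important cuts, all the sets $X_e$ are covered by at most $|T|4^{4k}$ sets, each holding at most $4k$ tokens. Each $X_e$ holds a token of $e$, so $|F|\le b$. This contradiction proves the claim.

Applying the claim to the edges at one vertex, all designated at that vertex, shows that $H$ has maximum degree at most $b$.

**The decomposition.** Starting with $V(H)$, recursively split each set $U$ with $|U|\ge2$ into two nonempty sets, maintaining $d_H(U)\le2b$.

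- If $d_H(U)\le b$, split off any vertex.
- Otherwise apply the claim to $\delta_H(U)$, designating the ends in $U$, and split $U$ along the resulting cut. Each half loses more than $k$ boundary edges and gains at most $k$.

This gives a binary tree whose leaves are the vertices of $H$. The bag of a node consists of $T$ and the ends, in $G$, of the boundary edges of its set and of its children's sets. It has size at most $|T|+12b$.

The ends of an edge $xy$ of $H$ are inserted along the tree path between leaves $x$ and $y$. For a fixed vertex of $W\setminus T$, all these paths contain the leaf to which that vertex was contracted. Its bags therefore form a subtree.

Every torso edge is an edge of $I$ or joins two vertices of $W$ in one component of $G-I$. In both cases its ends share a leaf bag. So this is a tree decomposition of the torso, of width $|T|2^{O(k)}$.

**The lower bound.** Take $|T|-1$ complete binary trees of depth $k-1$, whose roots are terminals. Match their leaves to the vertices of a new clique of size $(|T|-1)2^{k-1}$, and choose the last terminal in the clique.

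The vertex set of a root-to-leaf path has exactly $k$ boundary edges and a connected complement. So every matching edge belongs to $I$. Hence $W$ contains the clique, which gives the lower bound. ∎
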